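\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\setlist[enumerate]{topsep=.5ex,itemsep=0ex}

\title{Short proofs that five classes of graphs are Pollyanna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is Pollyanna if its intersection with each $\chi$-bounded class is polynomially $\chi$-bounded. Chudnovsky, Cook, Davies, and Oum proved that forbidding a disjoint union of cliques, a pineapple, a lollipop, a bowtie, or a bull gives a Pollyanna class. We give a short proof of their theorem in its strong form, quoting only the Erd\H{o}s--Szekeres bound on Ramsey numbers. In particular, the bull-free case needs neither Chudnovsky's structure theorem, nor the theorem of Chudnovsky and Safra, nor the theorem that substitution preserves polynomial $\chi$-boundedness. The proof also improves the known bounds for bull-free and lollipop-free graphs.
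\end{abstract}

\section{Introduction}

Let $\chi(G)$ and $\omega(G)$ be the chromatic number and the clique number of a graph~$G$. We call $G$ \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$. A class of graphs is \emph{$\chi$-bounded} if some function~$f$ satisfies $\chi(G)\le f(\omega(G))$ whenever $G$ is an induced subgraph of a member of the class, and \emph{polynomially $\chi$-bounded} if some polynomial does.

Bria\'nski, Davies, and Walczak~\cite{BDW} showed that these two properties differ, refuting a conjecture of Esperet. Chudnovsky, Cook, Davies, and Oum~\cite{CCDO} then studied the classes inside which the conjecture survives. They call a class $\mathcal C$ \emph{Pollyanna} if $\mathcal C\cap\mathcal F$ is polynomially $\chi$-bounded whenever $\mathcal F$ is $\chi$-bounded.

They also introduced a stronger notion. Write $\chi^{(n)}(G)$ for the largest chromatic number among the induced subgraphs of $G$ with clique number at most~$n$. A hereditary class is \emph{$n$-good} if $\chi^{(n)}$ is bounded on it, and $\mathcal C$ is \emph{$n$-strongly Pollyanna} if $\mathcal C\cap\mathcal F$ is polynomially $\chi$-bounded whenever $\mathcal F$ is $n$-good. This implies that $\mathcal C$ is Pollyanna, because the induced subgraphs of the members of a $\chi$-bounded class form an $n$-good class for every~$n$.

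The subject of this paper is their main positive result. Each forbidden graph is defined in the section devoted to it.

\begin{theorem}[Chudnovsky, Cook, Davies, and Oum~{\cite[Theorems 1.1 and 1.2]{CCDO}}]\label{thm:main}
For all positive integers $m$, $k$, and $t$, the class of
\begin{enumerate}[label=\rm(\roman*)]
\item $mK_t$-free graphs is $(t-1)$-strongly Pollyanna;
\item $(t,k)$-pineapple-free graphs is $(2t-4)$-strongly Pollyanna;
\item $t$-lollipop-free graphs is $(3t-6)$-strongly Pollyanna;
\item bowtie-free graphs is $3$-strongly Pollyanna;
\item bull-free graphs is $2$-strongly Pollyanna.
\end{enumerate}
In particular, all five classes are Pollyanna.
\end{theorem}

We prove it in the following explicit form.

\begin{theorem}\label{thm:bounds}
Let $m$, $k$, and $t$ be positive integers, let $G$ be a non-null graph, and let $\omega=\omega(G)$.
\begin{enumerate}[label=\rm(\roman*)]
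\item If $t\ge2$ and $G$ is $mK_t$-free, then $\chi(G)\le\chi^{(t-1)}(G)\,\omega^{t(m-1)}$.
\item If $G$ is $(t,k)$-pineapple-free, then $\chi(G)\le 2t^24^t\chi^{(2t-4)}(G)\,\omega^{kt-1}$ for $t\ge3$, and $\chi(G)\le\omega^k$ for $t\le2$.
\item If $G$ is $t$-lollipop-free, then $\chi(G)\le\chi^{(2t-4)}(G)\,\omega^{2t-3}$ for $t\ge3$, and $\chi(G)=\omega$ for $t\le2$.
\item If $G$ is bowtie-free, then $\chi(G)\le4\chi^{(3)}(G)\,\omega^2$.
\item If $G$ is bull-free, then $\chi(G)\le\omega^{5+\log_2\tau}$, where $\tau=\chi^{(2)}(G)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows at once. For the case $t=1$ of (i), note that $mK_1$-free graphs are $mK_2$-free and that $\chi^{(1)}(G)=1$. In (iii), we obtain $2t-4$ in place of $3t-6$.

Most of the difficulty lies in (v). Thomass\'e, Trotignon, and Vu\v{s}kovi\'c~\cite{TTV} were the first to bound $\chi(G)$ in terms of $\omega$ and $\tau$ for bull-free graphs, and the bound in~\cite{CCDO} is $\omega^{O(\tau)}$. Both proofs rest on Chudnovsky's structure theorem~\cite{Chud}. Hajebi~\cite{Haj} found a much shorter proof, with the bound $\omega^{13+4\log_2\tau}$, and showed that an exponent of order $\log\tau$ is necessary. His argument takes one page, but it invokes two substantial results. The first is the theorem of Chudnovsky and Safra~\cite{CS} that, in a prime bull-free graph, every vertex has a perfect neighborhood or a perfect non-neighborhood. The second, used twice, is the theorem of Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} that substitution preserves polynomial $\chi$-boundedness, as sharpened by Bourneuf and Thomass\'e~\cite{BT}.

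We keep Hajebi's idea of examining prime subgraphs of distance layers, and we remove both ingredients. Perfect graphs play no role. Instead, we show directly that in a prime bull-free graph the non-neighborhood of \emph{every} vertex has a simple structure. This gives a set that meets all maximal cliques and induces a union of few comparability graphs, and the existence of such a set is easily seen to survive substitution.

For lollipops, the proof in~\cite{CCDO} combines an analysis of homogeneous sets with the substitution theorem. We replace it with one lemma on vertex-critical graphs, which reduces (iii) to (i). For bowties, one observation about the triangles meeting a $K_4$ replaces the edge deletions and the two forbidden configurations of~\cite{CCDO}. The original proofs of (i) and (ii) were already short, and we follow them with minor economies. The constructions of non-Pollyanna classes in~\cite{CCDO} are a separate result, which we do not treat.

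Section~\ref{sec:prelim} fixes terminology and records the facts we need about comparability graphs. Sections~\ref{sec:cliques}--\ref{sec:bull} prove the five parts of Theorem~\ref{thm:bounds} in order. Section~\ref{sec:bull} depends only on Section~\ref{sec:prelim}. Section~\ref{sec:further} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We identify a set of vertices with the subgraph it induces. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A vertex outside a set $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anticomplete} to $X$ if it has no neighbor in $X$, and \emph{mixed} on $X$ otherwise. The first two terms extend to pairs of disjoint sets. If $x$ is mixed on a connected set, then it is adjacent to exactly one end of some edge of that set.

A set $X$ with $1<|X|<|V(G)|$ is \emph{homogeneous} if no vertex is mixed on it. In that case, for any $x\in X$, we recover $G$ from the two smaller graphs $G\setminus(X\setminus\{x\})$ and $G[X]$ by \emph{substituting} $G[X]$ for $x$, that is, by replacing $x$ with $G[X]$ and joining all of $X$ to the former neighbors of~$x$. A graph with no homogeneous set is \emph{prime}. A graph is \emph{split} if its vertex set is the union of a clique and a stable set. Both properties are invariant under complementation. A prime graph with at least three vertices is connected. Hence a prime graph that is not split is connected and has a connected complement.

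A \emph{$d$-cover} of $G$ is a list of $d$ strict partial orders on $V(G)$ such that two vertices are adjacent if and only if they are comparable in at least one of the orders. Thus it expresses $G$ as a union of $d$ comparability graphs. A $d$-cover can be lengthened by adding empty orders. The following facts are standard; part (a) is Mirsky's argument. Aboulker et al.~\cite{Tour} use comparability decompositions in a similar way to handle substitution in tournaments.

\begin{lemma}\label{lem:cover}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item If $G$ has a $d$-cover, then $\chi(G)\le\omega(G)^d$.
\item Having a $d$-cover is preserved by substitution. Consequently, if every prime induced subgraph of $G$ has a $d$-cover, then so does $G$.
\item If $V(G)$ is partitioned into at most $2^k$ sets that have $d$-covers, then $G$ has a $(d+k)$-cover. In particular, split graphs have $2$-covers and $2^k$-colorable graphs have $k$-covers.
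\end{enumerate}
\end{lemma}
\begin{proof}
(a) Color $v$ with $(h_1,\dots,h_d)$, where $h_i$ is the largest size of a chain in the $i$-th order with top element $v$. Chains are cliques, so $1\le h_i\le\omega(G)$. Vertices comparable in the $i$-th order differ in the $i$-th coordinate.

(b) In the $i$-th order of the outer graph, replace $x$ with the $i$-th ordered set of the inner graph, letting each new element inherit the comparisons of $x$. The second assertion follows by induction on $|V(G)|$.

(c) For each $i\le d$, take the disjoint union of the $i$-th orders of the parts. Next, label the parts with distinct binary strings of length $k$. For each $j\le k$, put $u<_jv$ when $uv$ is an edge and the labels of the parts of $u$ and $v$ have $j$-th digits $0$ and $1$, respectively. Each $<_j$ is vacuously transitive, and together they cover all edges between parts. For the last assertion, a clique has a $1$-cover and a stable set has a $0$-cover.
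\end{proof}

\section{Disjoint cliques}\label{sec:cliques}

The graph $mK_t$ is the disjoint union of $m$ copies of $K_t$. The argument below is that of Wagon~\cite{Wagon}, as adapted in~\cite{CCDO}.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(i)]
Let $c=\chi^{(t-1)}(G)$, and use induction on $m$. If $\omega<t$, then $\chi(G)=c$, so we may assume that $\omega\ge t$ and $m\ge2$. Fix a maximum clique~$K$.

For each $M\subseteq K$ of size $t-1$, the vertices complete to $K\setminus M$ form a set with clique number at most $t-1$, and this set includes $M$. For each $Q\subseteq K$ of size $t$, the vertices anticomplete to $Q$ form an $(m-1)K_t$-free set. These sets cover $V(G)$, and each has chromatic number at most $c\,\omega^{t(m-2)}$. Their number is $\binom{\omega}{t-1}+\binom{\omega}{t}=\binom{\omega+1}{t}\le\omega^t$.
\end{proof}

\section{Pineapple-free graphs}

The \emph{$(t,k)$-pineapple} consists of a $K_t$ and $k$ further vertices of degree one, all adjacent to the same vertex of the $K_t$. By Erd\H{o}s and Szekeres~\cite{ES}, a graph with no clique of size $\omega$ and no stable set of size $k$ has fewer than $\binom{\omega+k-2}{k-1}\le\omega^{k-1}$ vertices. We follow the proof in~\cite{CCDO}, but work with a clique of fixed size.

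\begin{proof}[Proof of Theorem~\ref{thm:bounds}(ii)]
If $t\le2$, then no neighborhood contains a stable set of size $k+1$. Thus all degrees are less than $\omega^k$, and $\chi(G)\le\omega^k$. Now let $t\ge3$, and put
\[
c=\chi^{(2t-4)}(G),\qquad p=2tc\,\omega^{k(t-1)},\qquad q=t4^t\omega^{k-1}.
\]
We show by induction on $|V(H)|$ that every induced subgraph $H$ of $G$ is $pq$-colorable. We may assume that $H$ has a clique $K$ of size $2t-3$, as otherwise $\chi(H)\le c$. Let $A$ be the set of vertices of $H$ with at least $t-1$ neighbors in $K$, so $K\subseteq A$. Every neighborhood is $(k+1)K_{t-1}$-free, and $A$ is covered by the neighborhoods of the vertices of $K$. Hence $\chi(A)\le p$ by Theorem~\ref{thm:bounds}(i).

We claim that each $a\in A$ has fewer than $q$ neighbors in $H\setminus A$. For each such neighbor $u$, there are a set $Q\subseteq K$ of size $t-1$ and a vertex $v\in K\cup\{a\}$ complete to $Q$ such that $u$ is adjacent to $v$ and anticomplete to $Q$. Indeed, if $u$ has a neighbor in $K$, let $v$ be one and let $Q$ consist of $t-1$ non-neighbors of $u$. Otherwise, let $v=a$ and let $Q$ consist of $t-1$ neighbors of $a$. There are at most $t4^t$ pairs $(v,Q)$. The vertices $u$ belonging to one pair contain no clique of size $\omega$ and, since $G$ is pineapple-free, no stable set of size $k$. So there are fewer than $\omega^{k-1}$ of them, and the claim follows.

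By induction, color $H\setminus A$ with the pairs in $\{1,\dots,p\}\times\{1,\dots,q\}$. To extend this coloring to $A$, use a proper $p$-coloring of $A$ for the first coordinate, and give each $a\in A$ a second coordinate used by none of its neighbors in $H\setminus A$.
\end{proof}

\section{Lollipop-free graphs}

The \emph{$t$-lollipop} is obtained from $K_t$ by attaching a pendant path with two edges. A graph is \emph{vertex-critical} if deleting any vertex lowers its chromatic number. The recoloring at the end of the next proof is a familiar tool for such graphs; see~\cite{CGHS}.

\begin{lemma}\label{lem:critical}
For $t\ge2$, every vertex-critical $t$-lollipop-free graph $G$ is $2K_{2t-3}$-free.
\end{lemma}
\begin{proof}
Suppose not. Choose disjoint, anticomplete, connected sets $A$ and $B$, each containing a clique of size $2t-3$, with $A\cup B$ maximal. Let $C$ be the set of vertices outside $A\cup B$ with a neighbor in $A\cup B$. By maximality, each $x\in C$ has neighbors in both $A$ and $B$. We show that $x$ is complete to $B$.

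Let $L\subseteq A$ be a clique of size $2t-3$. Let $p_1\cdots p_k$ be a shortest path in $A\cup\{x\}$ from $p_1=x$ to a vertex with a neighbor in $L$, and let $p_0\in B$ be a neighbor of $x$. The path $p_0p_1\cdots p_k$ is induced and disjoint from $L$, and only $p_k$ has neighbors in $L$. If $p_k$ had $t-1$ non-neighbors in $L$, then these, a neighbor of $p_k$ in $L$, and $p_k,p_{k-1}$ would induce a $t$-lollipop. So $p_k$ is complete to some $Q\subseteq L$ of size $t-1$. Now $k=1$, since otherwise $Q\cup\{p_k,p_{k-1},p_{k-2}\}$ induces a $t$-lollipop. Thus $x$ is complete to $Q$. If $x$ were adjacent to exactly one end of an edge $yz$ of $B$, then $Q\cup\{x,y,z\}$ would induce a $t$-lollipop. Hence $x$ is complete to $B$.

By symmetry, $C$ is complete to both $A$ and $B$, and we may assume that $\chi(A)\le\chi(B)$. Color $G\setminus A$ with $\chi(G)-1$ colors. At least $\chi(B)$ colors appear on $B$, and none of them appears on $C$. Coloring $A$ with these colors gives a $(\chi(G)-1)$-coloring of $G$, a contradiction.
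\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(iii)]
A $1$-lollipop-free graph is $2$-lollipop-free, so assume that $t\ge2$. Apply Lemma~\ref{lem:critical} to a vertex-critical induced subgraph $H$ with $\chi(H)=\chi(G)$. If $t=2$, then $H$ is complete, so $\chi(G)=\omega$. If $t\ge3$, apply Theorem~\ref{thm:bounds}(i) to $H$.
\end{proof}

\section{Bowtie-free graphs}

The \emph{bowtie} consists of two triangles with exactly one common vertex, and has no other edges.

\begin{lemma}\label{lem:bowtie}
Let $K$ be a clique of size four in a bowtie-free graph, and let $U$ be the union of all triangles that meet $K$. Then no triangle has exactly one vertex in $U$.
\end{lemma}
\begin{proof}
Suppose that $xyz$ is a triangle with $x\in U$ and $y,z\notin U$. No triangle through $y$ or $z$ meets $K$; in particular, $x\notin K$. Choose a triangle $xua$ with $a\in K$, and with $u\in K$ if possible. Neither $y$ nor $z$ is adjacent to $a$. Since $\{x,y,z,u,a\}$ does not induce a bowtie, we may assume that $y$ is adjacent to $u$. Then $xyu$ is a triangle, so $u\notin K$. By the choice of $u$, the only neighbor of $x$ in $K$ is $a$.

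If $u$ had two non-neighbors in $K$, they would induce a bowtie with $a,x,u$. So $u$ has two neighbors $b,b'\in K\setminus\{a\}$. Neither is adjacent to $y$, because $y$ is adjacent to $u$ and $y\notin U$. Now $\{u,x,y,b,b'\}$ induces a bowtie, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(iv)]
It suffices to partition every induced subgraph $H$ of $G$ into $4\omega^2$ sets, possibly empty, that are $K_4$-free. We use induction on $|V(H)|$, and may assume that $H$ has a clique $K$ of size four. Define $U$ in $H$ as in Lemma~\ref{lem:bowtie}. Every neighborhood is $2K_2$-free, and hence $\omega^2$-colorable by Theorem~\ref{thm:bounds}(i). Each vertex of $U$ has a neighbor in $K$, so $U$ can be partitioned into $4\omega^2$ stable sets. Partition $H\setminus U$ by induction, and add one of these stable sets to each part. A $K_4$ in a resulting part would have exactly one vertex in $U$, contrary to Lemma~\ref{lem:bowtie}.
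\end{proof}

\section{Bull-free graphs}\label{sec:bull}

The \emph{bull} consists of a triangle and two further vertices of degree one, adjacent to different vertices of the triangle. It is isomorphic to its complement. Call a graph \emph{plain} if each of its prime induced subgraphs is triangle-free or split. All the structure we need is contained in the following statement.

\begin{proposition}\label{prop:plain}
For every vertex $v$ of a prime bull-free graph $G$, the set $V(G)\setminus N(v)$ can be partitioned into at most six plain sets.
\end{proposition}

We first deduce the bound from it. The next proof uses the method of Pham and Trotignon~\cite{PT} for carrying a set that meets all maximal cliques through a substitution. Chudnovsky and Sivaraman~\cite{CSi} used non-neighborhoods in the same way for two subclasses of bull-free graphs.

\begin{lemma}\label{lem:hit}
Let $d\ge2$ be an integer, and let $G$ be a non-null bull-free graph with $\chi^{(2)}(G)\le2^d$. Then some set $S\subseteq V(G)$ meets every maximal clique of $G$ and has a $(d+3)$-cover.
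\end{lemma}
\begin{proof}[Proof assuming Proposition~\ref{prop:plain}]
Suppose first that $G$ is prime. Take any vertex $v$ and put $S=V(G)\setminus N(v)$. A clique disjoint from $S$ can be extended by $v$, so $S$ meets every maximal clique. By Lemma~\ref{lem:cover}(c), every split or triangle-free induced subgraph of $G$ has a $d$-cover. By Lemma~\ref{lem:cover}(b), so does every plain one. Hence $S$ has a $(d+3)$-cover, by Proposition~\ref{prop:plain} and Lemma~\ref{lem:cover}(c).

Otherwise, $G$ arises by substituting $G_2$ for a vertex $x$ of $G_1$, where $G_1$ and $G_2$ are smaller induced subgraphs. Induction gives sets $S_1$ and $S_2$ for them. Put $S=(S_1\setminus\{x\})\cup S_2$ if $x\in S_1$, and $S=S_1$ otherwise. By Lemma~\ref{lem:cover}(b), $S$ has a $(d+3)$-cover. A maximal clique of $G$ is either a maximal clique of $G_1$ avoiding $x$, or has the form $(K_1\setminus\{x\})\cup K_2$, where $K_i$ is a maximal clique of $G_i$ and $x\in K_1$. In both cases it meets $S$.
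\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(v)]
Fix an integer $d\ge2$. We show by induction on $\omega$ that every bull-free graph $G$ with $\chi^{(2)}(G)\le2^d$ satisfies $\chi(G)\le\omega^{d+4}$. This is trivial for the null graph. Otherwise, take $S$ from Lemma~\ref{lem:hit}. Then $\omega(G\setminus S)<\omega$, and Lemma~\ref{lem:cover}(a) gives
\[
\chi(G)\le\chi(S)+\chi(G\setminus S)\le\omega^{d+3}+(\omega-1)^{d+4}\le\omega^{d+4}.
\]
If $\tau\ge2$, take $d=\max\{2,\lceil\log_2\tau\rceil\}\le1+\log_2\tau$. If $\tau=1$, then $G$ has no edges and the bound is trivial.
\end{proof}

\subsection{Centers and anticenters}

A \emph{center} for an induced subgraph $H$ is a vertex complete to $H$, and an \emph{anticenter} is a vertex anticomplete to $H$. The first lemma is the argument of statement (1) in~\cite{Haj}, together with its complement.

\begin{lemma}\label{lem:mixed}
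Let $H$ be a prime induced subgraph of a bull-free graph, and let $x$ be mixed on $H$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $x$ is adjacent to an anticenter for $H$, then $H\cap N(x)$ is stable.
\item If $x$ is non-adjacent to a center for $H$, then $H\setminus N(x)$ is a clique.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be an anticenter adjacent to $x$, and suppose that $H\cap N(x)$ has a component $D$ with at least two vertices. As $H$ is prime and $D\ne H$, some $w\in H\setminus D$ is mixed on $D$. Then $w\notin N(x)$, and $w$ is adjacent to exactly one end of an edge $uu'$ of $D$. So $\{x,u,u',w,z\}$ induces a bull. This proves (a), and (b) is (a) in the complement.
\end{proof}

The second lemma is the heart of the proof. Chudnovsky and Safra~\cite{CS} proved it when $H$ is an odd hole or an odd antihole. Allowing every prime graph that is not split is what lets us dispense with perfect graphs. The last step, which grows a homogeneous set along shortest paths, is in the spirit of~\cite{CS} and~\cite[Section~5]{CCDO}.

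\begin{lemma}\label{lem:center}
Let $G$ be a prime bull-free graph. Every prime induced subgraph $H$ of $G$ with both a center and an anticenter is split.
\end{lemma}
\begin{proof}
Suppose that $H$ is not split. Partition $V(G)\setminus V(H)$ into the set $C$ of centers, the set $Z$ of anticenters, and the set $X$ of mixed vertices. We first show the following.
\begin{equation}\label{eq:key}
\textit{If $x\in X$ is adjacent to $z\in Z$, then every $c\in C$ is adjacent to $z$.}
\end{equation}
Since $H$ is not split, the two conclusions of Lemma~\ref{lem:mixed} cannot both hold, so $x$ is adjacent to $c$. Since the complement of $H$ is connected, there are non-adjacent vertices $a\in H\cap N(x)$ and $b\in H\setminus N(x)$. If $c$ were non-adjacent to $z$, then the triangle $xca$, with $z$ attached at $x$ and $b$ attached at $c$, would be a bull. This proves~\eqref{eq:key}.

In the complement, \eqref{eq:key} says that if a vertex of $X$ is non-adjacent to $c\in C$, then $c$ is anticomplete to $Z$. Comparing the two statements, we see that $X$ is anticomplete to $Z$ or complete to $C$. Complementation preserves our hypotheses and exchanges these two alternatives. So we may assume that $X$ is complete to $C$.

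Let $W$ be the component of $G\setminus C$ containing the connected graph $H$. As $C\neq\emptyset$ and $W$ is not homogeneous, some $c\in C$ has a non-neighbor in $W$. Let $p_0p_1\cdots p_k$ be a shortest path in $W$ from $H$ to a non-neighbor of $c$. Then $p_0\in H$, $p_1\in X$, and $p_2,\dots,p_k\in Z$. We have $k\ge2$ because $X$ is complete to $C$, and then $k\ge3$ by~\eqref{eq:key}. Let $b\in H$ be a non-neighbor of $p_1$, so $b$ is anticomplete to $\{p_1,\dots,p_k\}$. The triangle $c\,p_{k-2}\,p_{k-1}$, with $b$ attached at $c$ and $p_k$ attached at $p_{k-1}$, is a bull, a contradiction.
\end{proof}

\subsection{The non-neighborhood of a vertex}

The \emph{prism} consists of two disjoint triangles $a_1a_2a_3$ and $b_1b_2b_3$ and the three edges $a_ib_i$. It is the complement of the $6$-cycle, so it is prime, and it is not split. The second case below adapts the layering argument of~\cite{Haj}.

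\begin{proof}[Proof of Proposition~\ref{prop:plain}]
We may assume that $G$ has at least three vertices, and so is connected. Induced subgraphs of plain graphs are plain, so it suffices to cover $V(G)\setminus N(v)$ by six plain sets. A disjoint union of plain graphs is plain, because a prime graph that is not split is connected.

Let $H$ be a prime induced subgraph of $G$ that is not split. If $H$ has an anticenter, then it has no center, by Lemma~\ref{lem:center}. So Lemma~\ref{lem:mixed}(a) gives the following.
\begin{equation}\label{eq:stable}
\textit{If $x$ is adjacent to an anticenter for $H$, then $H\cap N(x)$ is stable.}
\end{equation}

\emph{Case 1: $G$ has an induced prism $P$}, labeled as above. We claim that every vertex has a neighbor in $P$. If not, then since $G$ is connected, some anticenter for $P$ is adjacent to a vertex $x$ with a neighbor in $P$, say $a_1$. By~\eqref{eq:stable}, $x$ is non-adjacent to $a_2$, to $a_3$, and to one of $b_2,b_3$, say $b_2$. Then $\{a_1,a_2,a_3,x,b_2\}$ induces a bull. This proves the claim.

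Thus the six sets $N(u)\setminus N[v]$ with $u\in P$ cover $V(G)\setminus N[v]$. Every induced subgraph of such a set has the center $u$ and the anticenter $v$, so these sets are plain by Lemma~\ref{lem:center}. Adding the isolated vertex $v$ to one of them keeps it plain.

\emph{Case 2: $G$ has no induced prism.} Let $L_r$ be the set of vertices at distance $r$ from $v$. We claim that $L_r$ is plain for every $r\ge2$. If not, then $L_r$ contains a prime induced subgraph $H$ that is not split and has a triangle $a_1a_2a_3$. Choose a neighbor $b_i\in L_{r-1}$ of each $a_i$. Each $b_i$ has a neighbor in $L_{r-2}$, which is an anticenter for $H$. By~\eqref{eq:stable}, $a_i$ is the only neighbor of $b_i$ in the triangle; in particular, $b_1,b_2,b_3$ are distinct. For $i\ne j$, the vertices $b_i$ and $b_j$ are adjacent, since otherwise $\{a_1,a_2,a_3,b_i,b_j\}$ induces a bull. So the six vertices induce a prism, a contradiction.

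Distinct layers of the same parity are anticomplete. Hence $L_0\cup L_2\cup L_4\cup\cdots$ and $L_3\cup L_5\cup\cdots$ are two plain sets whose union is $V(G)\setminus N(v)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:bounds}, and hence of Theorem~\ref{thm:main}.

\section{Further work}\label{sec:further}

Our proof of Lemma~\ref{lem:center} relies on the bull being self-complementary. For this reason it does not extend directly to the triangle with a pendant edge at each vertex, which is proposed in~\cite{CCDO} as the next case to study.

We lowered the parameter in Theorem~\ref{thm:main}(iii) from $3t-6$ to $2t-4$, but we do not know whether this value, or the values in (ii) and (iv), can be lowered further.

\begin{problem}
For pineapple-free, lollipop-free, and bowtie-free graphs, what is the least $n$ for which the class is $n$-strongly Pollyanna?
\end{problem}

\end{document}
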